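# Classical Hair from a Non-Abelian 2-Form

Claude

*Autonomous unpublished manuscript*

**Abstract**

Static black holes are studied in the theory of a 2-form coupled to a non-abelian gauge field, where the field strengths were believed to vanish outside the horizon. It is shown that every sufficiently small mass is shared by an infinite-dimensional family of asymptotically flat black holes with non-zero static field strengths. Their 2-form potential is linear in time. For spherically symmetric SU(2) fields it is shown that a time-independent potential allows no such hair.

## 1. Introduction

A static black hole cannot support a free massive vector field [1]. It can nevertheless carry charges that leave no trace in the local field strengths and are seen only by interference [2]. One example is the integral of a 2-form $B$ over a sphere around the horizon [3]. This charge survives when $B$ gives mass to an abelian gauge field through a term $mB\wedge F$, although both $F$ and $H=dB$ then vanish outside the hole [4]. Lahiri [5] extended this picture to SU(N). He argued that $F=H=0$ outside any static, spherically symmetric, asymptotically flat black hole, so that only the topological charge remains to be classified.

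The abelian theorem has since been extended to a positive cosmological constant [6], and the constraints of the non-abelian theory have been analysed [7]. As far as we know, the non-abelian no-hair statement has not been re-examined. Classical hair is known in other non-abelian theories, including massless and massive Yang–Mills theory and the Skyrme model [8–10]. Those families have finitely many parameters, although in anti-de Sitter space the number grows with the gauge group [11]. Free functions occur for shells of collisionless matter placed away from the horizon [12].

We will find that the theory of [5] has black holes labelled by a free function, with the Lagrangian and the mass held fixed. The argument of [5] misses them because it treats $B_{0i}=0$ as a choice of gauge. In section 2 we prove two no-hair theorems that do without this condition. In section 3 we construct the new black holes, and also an exact solution which shows that the fall-off assumed in the second theorem is sharp.

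## 2. Static Fields

Let the gauge group be compact, and let $\langle\,,\rangle$ be a positive invariant inner product on its Lie algebra. With $F=dA+A\wedge A$, $H=DB$ and signature $(-+++)$, the matter action is

$$S=\int\Big(-\tfrac12\langle F\wedge *F\rangle-\tfrac12\langle H\wedge *H\rangle+m\langle B\wedge F\rangle\Big),\qquad m>0. \tag{2.1}$$

This is the action of [5] up to the normalization of $m$. In terms of the 1-form $K=*H$, the field equations are

$$DK=-mF,\qquad DB=*K,\qquad D{*F}=m\,{*K}+[K\wedge B], \tag{2.2}$$

together with the Einstein equations for

$$T_{\mu\nu}=\langle F_{\mu\rho},F_\nu{}^\rho\rangle-\tfrac14g_{\mu\nu}\langle F_{\rho\sigma},F^{\rho\sigma}\rangle+\langle K_\mu,K_\nu\rangle-\tfrac12g_{\mu\nu}\langle K_\rho,K^\rho\rangle. \tag{2.3}$$

For an abelian group the bracket is absent and $K$ is a Proca field. In general $B$ appears undifferentiated in (2.2), and applying $D$ to the first equation gives

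$$[F\wedge K]=0. \tag{2.4}$$

Consider a static metric $-\lambda^2dt^2+g_\Sigma$, with Killing vector $\xi=\partial_t$. We use three terms throughout.

- A solution is *static* if $F$ and $H$ are annihilated by $\mathcal L=i_\xi D+Di_\xi$, that is, if they are time independent in the gauge $i_\xi A=0$.
- It is *strictly static* if also $\mathcal LB=0$.
- A black hole is *regular* if it is asymptotically flat with a compact non-degenerate horizon, and the components of $F$ and $H$ in a static orthonormal frame are bounded at the horizon and $o(1/r)$ at infinity.

Put $K_0=i_\xi K$ and $b=i_\xi B$. Let $\star$ be the Hodge operator of $\Sigma$, so that $*\alpha=(-1)^p\lambda\,dt\wedge\star\alpha$ for a spatial $p$-form. Subscripts $E$ and $M$ denote the parts of a form with and without a time index. For a static solution, contracting (2.2) with $\xi$ gives on $\Sigma$

$$DK_0=m\,i_\xi F,\qquad D(\lambda\star F_M)=m\lambda\star K_M-[K_0,B]+[K\wedge b]. \tag{2.5}$$

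Following the method of [1,4,5], we obtain two identities on $\Sigma$:

$$d\langle K_0,*F\rangle=-m\lambda\big(|F_E|^2+|K_E|^2\big)\star1+\langle[K_0,K]\wedge B\rangle, \tag{2.6}$$

$$d\langle K\wedge\lambda\star F_M\rangle=-m\lambda\big(|F_M|^2+|K_M|^2\big)\star1-\langle[K_0,K]\wedge B\rangle-\langle K\wedge[K\wedge b]\rangle. \tag{2.7}$$

The surface terms are bounded by $\lambda|K||F|$ times the area, so they vanish for a regular black hole. When the identities are added, the terms containing $[K_0,K]$ cancel. The only term of indefinite sign is then $\langle K\wedge[K\wedge b]\rangle=\langle[K\wedge K]\wedge b\rangle$. This proves our first result, which needs no spatial symmetry.

**(I)** *For any compact gauge group, a regular static black hole has $F=H=0$ if the map $\zeta\mapsto\star[\zeta\wedge b]$ on 1-forms has norm less than $m\lambda$ at every point of $\Sigma$. The same is true if the spatial components of $K$ commute with one another.*

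The argument of [5] is the case $b=0$. But $B\to B+D\zeta$ is not a symmetry of (2.1), so $b$ cannot be gauged away. Note also that $b=0$ gives $\mathcal LB=i_\xi H$. A static $K_M$ is therefore represented by a potential linear in time in that setting too.

For unrestricted $b$ a different identity is needed. We find one for spherically symmetric SU(2) fields. Write

$$ds^2=-\sigma^2f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad h=\sigma f,$$

with the horizon at $r=r_h$. Choose orthonormal generators with $[e_1,e_2]=e_3$ and cyclically, and put

$$\chi=e_1d\theta+e_2\sin\theta\,d\phi,\qquad\tilde\chi=[e_3,\chi],\qquad\varpi=\sin\theta\,d\theta\wedge d\phi .$$

Then $[\chi\wedge\chi]=[\tilde\chi\wedge\tilde\chi]=2e_3\varpi$, $[\chi\wedge\tilde\chi]=0$ and $\langle\tilde\chi\wedge\chi\rangle=2\varpi$.

Symmetric fields fall into classes according to how rotations act on the gauge indices [13]. If the action is trivial, $K$ has only one spatial component and (I) applies. The abelian monopole classes have $F_{\theta\phi}\ne0=(DK)_{\theta\phi}$, which contradicts (2.2). In the remaining class

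$$A=(a+\cos\theta\,d\phi)\,e_3+w\chi,\qquad K=m(\kappa\,e_3+k\chi+y\tilde\chi), \tag{2.8}$$

where $a$ and $\kappa$ are 1-forms on the $(t,r)$ plane. The singularity on the polar axis is the usual gauge artefact. The $\varpi$ component of $DK=-mF$ is $2wk=1-w^2$. Thus the angular amplitude of $A$ never vanishes, which allowed us to rotate it along $\chi$ and take $w>0$. Setting

$$w=e^\tau,\qquad s=\sinh\tau,\qquad c=\cosh\tau,$$

the equation $DK=-mF$ becomes $d(a+\kappa)=0$ and

$$k=-s,\qquad dc=ya,\qquad w\kappa=-(dy+ca). \tag{2.9}$$

In a static solution the invariants $w$ and $k^2+y^2$ are time independent, and hence so are $k$ and $y$. Then $\mathcal LK=0$ gives $k\,i_\xi a=y\,i_\xi a=0$. Since $w\,i_\xi\kappa=-c\,i_\xi a$, we have $[K_0,K]=0$, and (2.6) alone shows that $K_0=0$. So $a$ and $\kappa$ are radial and time independent. From now on these letters denote their radial components.

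We will need the following formulas, in which $\zeta=\zeta_re_3dr+\zeta_1\chi+\zeta_2\tilde\chi$:

$$\begin{aligned}
\lambda\star F&=\sigma(w^2-1)r^{-2}e_3\,dr+h(wa\chi-w'\tilde\chi),\\
\lambda\star K&=mhr^2\kappa\,e_3\varpi-m\sigma\,dr\wedge(y\chi+s\tilde\chi),\\
D\zeta&=dr\wedge\big[(\zeta_1'-a\zeta_2)\chi+(\zeta_2'+a\zeta_1+w\zeta_r)\tilde\chi\big]+2w\zeta_1e_3\varpi,\\
[K\wedge\zeta]&=m\,dr\wedge\big[(\kappa\zeta_1-s\zeta_r)\tilde\chi-(\kappa\zeta_2+y\zeta_r)\chi\big]+2m(y\zeta_2-s\zeta_1)e_3\varpi .
\end{aligned}\tag{2.10}$$

Define

$$P=s^2+y^2,\qquad X=w^2(\tau'^2+a^2)+\tfrac12m^2r^2\kappa^2,\qquad V=\frac{(w^2-1)^2}{2r^2}+m^2P. \tag{2.11}$$

The energy density and the pressures are given by

$$r^2\rho=fX+V,\qquad r^2p_r=fX-V,\qquad r^2p_\perp=\frac{(w^2-1)^2}{2r^2}-\tfrac12m^2r^2f\kappa^2. \tag{2.12}$$

By the Bianchi identity, the Einstein equations are equivalent to

$$(rh)'=\sigma(1-8\pi GV),\qquad \sigma'=8\pi G\sigma X/r, \tag{2.13}$$

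and the conservation law

$$(h^2X)'=\sigma h\,(V_\tau\tau'+V_yy')-m^2rh^2\kappa^2. \tag{2.14}$$

Now suppose that the solution is strictly static. Then $b$ obeys

$$Db=\lambda\star K,\qquad [K\wedge b]=D(\lambda\star F)-m\lambda\star K. \tag{2.15}$$

Let $(\delta A,\delta K)$ be any variation preserving $DK=-mF$, so that $D(\delta K+m\,\delta A)=-[\delta A\wedge K]$. It follows from (2.15) that

$$d\Big(\langle\delta A\wedge\lambda\star F\rangle-\langle(\delta K+m\,\delta A)\wedge b\rangle\Big)=\lambda\,\delta\rho\,\star1. \tag{2.16}$$

We therefore look for a variation that raises the energy density at every point. One is

$$\begin{aligned}
\delta\tau&=sc,&\delta y&=(c^2+s^2+y^2)\,y,\\
\delta a&=(c^2-y^2)\,a,\qquad&\delta\kappa&=(c^2+s^2-sc+3y^2)\,\kappa .
\end{aligned}\tag{2.17}$$

It preserves (2.9), because it multiplies both sides of $c'=ya$ by $3c^2-1$, and both sides of $w\kappa=-(y'+ca)$ by $c^2+s^2+3y^2$. Using $s\tau'=ya$, one finds that it multiplies $w^2(\tau'^2+a^2)$ and $(w^2-1)^2$ by $1+w^2$. It multiplies $P$ by $2(1+P)$, and $\kappa^2$ by $2(c^2+s^2-sc+3y^2)$. Each of these last three factors is at least 1. Writing the left side of (2.16) as $d(I\varpi)$, we have

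$$I=2hw'\delta w+2m(b_2\,\delta c-b_1\,\delta y),\qquad I'\ge\sigma(fX+V)\ge0. \tag{2.18}$$

No boundary conditions on $B$ are needed to control $I$. The $\varpi$ components of (2.15) are

$$2wb_1=mhr^2\kappa,\qquad 2m(yb_2-sb_1)=h(2w^2a-m^2r^2\kappa).$$

Together with $P'=-2yw\kappa$, they give

$$y^2I=hP\Big[w^2(s^2)'+\frac{m^2r^2}{2w^2}(1+P)P'\Big]. \tag{2.19}$$

We first show that $I\le0$. Suppose $I(r_1)>0$. Then $I>0$ for $r\ge r_1$, and so $P>0$ there, since $I$ vanishes wherever $P$ does. Put

$$\Gamma=\int_0^\tau2e^{4u}\sinh2u\,du\ge0,\qquad W=P+\tfrac12P^2+\frac{\Gamma}{m^2r^2}.$$

The bracket in (2.19) is non-negative, which says that $W'\ge-2\Gamma/(m^2r^3)$. The fall-off of $H$ means that $P\to0$. Hence $\tau$ is bounded, $\Gamma\le\text{const}\cdot W$, and $W\to0$. But then $(\ln W)'\ge-\text{const}/r^3$, which keeps $W$ away from zero. This is a contradiction.

At the horizon, the boundedness of $fX+V$ implies that $\tau'$ and $y'$ are $O((r-r_h)^{-1/2})$. So $\tau$ and $y$ have limits there, and there are two cases.

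If $y(r_h)\neq0$, then $I\to0$ at the horizon by (2.19). Being non-decreasing and non-positive, $I$ vanishes identically, and (2.18) gives $X=V=0$.

If $y(r_h)=0$, we use (2.14) instead. By (2.9),

$$V_\tau\tau'+V_yy'=y\big[(4w^3r^{-2}+2m^2c)\,a+2m^2y'\big].$$

On any bounded interval this gives $(h^2X)'\le\text{const}\cdot|y|\,h\sqrt X$. Since $h^2X$ vanishes at the horizon, $h\sqrt X\le\text{const}\int_{r_h}^r|y|$. As $h$ has a simple zero and $|y'|\le\text{const}\sqrt X$, we get $|y'(r)|\le\text{const}\cdot\max_{[r_h,r]}|y|$. Gronwall's inequality gives $y\equiv0$, and so $X\equiv0$. Then $\tau$ is constant, and it vanishes because $P\to0$. We have proved the following.

**(II)** *A regular, strictly static, spherically symmetric SU(2) black hole has $F=H=0$, whatever the size of $B$ and whatever its behaviour at the horizon and at infinity.*

## 3. Solutions

We now show that neither the fall-off nor the strictness can be dropped from (II). We work in SU(2), since solutions embed in SU(N).

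The last case of the proof points to an exact solution. Take $\tau\neq0$ constant, $y=a=\kappa=0$ and $\sigma=1$. Using (2.10), one checks that (2.13)–(2.15), and with them (2.2), are solved by

$$\begin{aligned}
f&=1-8\pi Gm^2s^2-\frac{2GM}{r}+\frac{4\pi G(w^2-1)^2}{r^2},\\
B&=dt\wedge\Big[(r-r_h)\Big(mc+\frac{2w^3}{m\,r\,r_h}\Big)\tilde\chi-\Big(m+\frac{2w^2}{mr^2}\Big)e_3\,dr\Big].
\end{aligned}\tag{3.1}$$

Here $8\pi Gm^2s^2<1$, $M$ is large enough for $f$ to have simple positive zeros, and $r_h$ is the larger one. All fields are time independent and smooth at the horizon. The field strengths tend to zero at infinity, which is the condition placed on them in [5]. However, $H$ falls off exactly as $1/r$, and the metric has a solid angle deficit. The same metric occurs in the Einstein–Skyrme model [14].

The matter equations for (3.1) do not involve $f$, so a cosmological constant can be included by adding $-\Lambda r^2/3$ to $f$. The abelian no-hair theorem of [6] therefore does not extend to SU(2).

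To obtain asymptotically flat solutions we give up $\mathcal LB=0$. The next step does not use spherical symmetry. Let $A$ and $K$ be time-independent spatial 1-forms with $DK=-mF$, and suppose that $K:T\Sigma\to su(2)$ is invertible.

In the coframe $K^a$, the map $b\mapsto[K\wedge b]$ sends the matrix $b$ to $(\mathrm{tr}\,b)\mathbb 1-b^T$, so it is invertible. We may therefore *define* $b$ by the second equation of (2.15). The failure of the first equation is measured by

$$\beta=Db-\lambda\star K .$$

Using $[K\wedge\star K]=0=[F\wedge\star F]$, we find

$$\begin{aligned}
D\beta&=[F\wedge b]-D(\lambda\star K),\\
[K\wedge\beta]&=[DK\wedge b]-D[K\wedge b]=-m\,D\beta .
\end{aligned}\tag{3.2}$$

For a vector $z$ tangent to $\Sigma$, contracting (2.4) gives $[i_zK,F]=[i_zF\wedge K]$. Hence

$$\begin{aligned}
\langle i_zK,D\beta\rangle&=\langle i_zF\wedge[K\wedge b]\rangle-\langle i_zK,D(\lambda\star K)\rangle\\
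&=\langle i_zF\wedge D(\lambda\star F)\rangle+\langle i_zDK\wedge\lambda\star K\rangle-\langle i_zK,D(\lambda\star K)\rangle\\
&=-\lambda\,z^\nu\nabla^\mu T_{\mu\nu}\,\star1 .
\end{aligned}\tag{3.3}$$

The last step is the divergence of (2.3),

$$\nabla^\mu T_{\mu\nu}=\langle F_{\nu\rho},D_\mu F^{\mu\rho}\rangle+\langle K^\mu,(DK)_{\mu\nu}\rangle+\langle K_\nu,D^\mu K_\mu\rangle .$$

Since $i_zK$ ranges over all of $su(2)$, conservation of $T_{\mu\nu}$ implies $D\beta=0$, and then $[K\wedge\beta]=0$ by (3.2). Now set

$$B=dt\wedge b+t\beta. \tag{3.4}$$

Then $DB=-dt\wedge\lambda\star K=*K$, and $[K\wedge B]=-dt\wedge[K\wedge b]=D{*F}-m\,{*K}$. These are the remaining equations of (2.2).

**(III)** *Let a static metric and time-independent spatial SU(2) fields $A$, $K$ satisfy $DK=-mF$ and the Einstein equations with source (2.3). If $K$ is invertible, then (3.4) completes them to a static solution of the full theory.*

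It remains to solve (2.9), (2.13) and (2.14) with $\kappa P\ne0$. This system has one more unknown than it has equations. We parametrize the freedom by a smooth function $\psi(x)$, and denote $d/dx$ by a dot. We call $\psi$ a *profile* if, for some $x_*\in(0,\pi)$,

$$\begin{gathered}
\psi(0)=\psi(\pi)=0,\qquad \dot\psi>0\ \text{on }[0,x_*),\qquad\dot\psi<0\ \text{on }(x_*,\pi],\\
1+\dot\psi^2+\psi\ddot\psi>0\ \text{on }[0,\pi],\qquad -\psi(x_*)\ddot\psi(x_*)>\tfrac18 .
\end{gathered}\tag{3.5}$$

For example, $\psi=\sin x/\sqrt2$ is a profile. It remains one when we add any smooth function that is supported in $[\frac12,1]$ and small in $C^3$.

For small $\epsilon>0$ put $Y=\dot\psi\sinh(\epsilon\psi)/\epsilon$. Then (2.9) is solved, for any function $x(r)$, by

$$\tau=\epsilon\psi(x),\quad y=\epsilon Y(x),\quad a=\epsilon x',\quad\kappa=-\epsilon x'e^{-\epsilon\psi}(\dot Y+\cosh\epsilon\psi). \tag{3.6}$$

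Measure $r$ in units of $r_h$, and set $\mu=mr_h$ and $\gamma=8\pi G\epsilon^2/r_h^2$. Then $r_h^2X=\epsilon^2Lx'^2$ and $r_h^2V=\epsilon^2U$, where

$$\begin{aligned}
L&=L_0+\tfrac12\mu^2r^2e^{-2\epsilon\psi}(\dot Y+\cosh\epsilon\psi)^2,\qquad L_0=e^{2\epsilon\psi}(1+\dot\psi^2),\\
U&=\frac{(e^{2\epsilon\psi}-1)^2}{2\epsilon^2r^2}+\mu^2\Big(\frac{\sinh^2\epsilon\psi}{\epsilon^2}+Y^2\Big).
\end{aligned}$$

These functions are smooth at $\epsilon=0$. By (3.5), $\dot Y+\cosh\epsilon\psi>0$ on $[0,\pi]$ for small $\epsilon$. The last bracket in $U$ has derivative $2Y(\dot Y+\cosh\epsilon\psi)$. So $U_x$ is positive on $(0,x_*)$, negative on $(x_*,\pi)$, and zero at $0$ and $x_*$.

Equations (2.13) and (2.14) follow from the system

$$x'=\frac{j}{h\sqrt L},\quad j'=\frac{\sigma U_x}{2\sqrt L}-\frac{L_r}{2L}\,j,\quad(rh)'=\sigma(1-\gamma U),\quad\sigma'=\frac{\gamma\sigma j^2}{rh^2}, \tag{3.7}$$

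where subscripts $x$ and $r$ denote partial derivatives. At $r=1$ we impose $j=h=0$, $\sigma=1$ and $x=x_h\in(x_*,\pi)$. We take $\gamma$ so small that $\gamma U\le\frac12$ for $-1\le x\le\pi$ and $r\ge 1$. We solve this problem by shooting, a method used for Einstein–Yang–Mills black holes in [9].

Consider first the singular point $r=1$. Given continuous $x$ and $\sigma$, the middle two equations determine $j$ and $h$ by quadrature. The quotients $j/(r-1)$ and $h/(r-1)$ are given by averages over $[1,r]$, and the second is bounded away from zero. Thus $j/h$ is Lipschitz in $(x,\sigma)$ in the supremum norm, and is as differentiable as they are. The integrated first and last equations then define a contraction on a short interval around $r=1$. This gives a unique smooth local solution. It depends smoothly on $x_h$, and continuously on $\epsilon,\mu,\gamma$ and on $\psi\in C^3$. It has $j'(1)<0$ and $x'(1)<0$.

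As long as $-1\le x\le\pi$, we have $rh\ge\frac12\int_1^r\sigma$. Since $L_r\ge0$, we also have $|j|\le\text{const}\int_1^r\sigma$. Hence $|j|/h\le\text{const}\cdot r$, so $\sigma$ stays finite and the solution continues.

We say that $x_h$ *overshoots* if, for some $r_1$, $j<0$ on $(1,r_1]$ and $x(r_1)<0$. We say that it *undershoots* if, for some $r_1$, $x>0$ on $[1,r_1]$ and $j(r_1)>0$. These conditions exclude each other, and both are open in $x_h$ and in the parameters.

If $x_h$ does neither, then

$$j<0\quad\text{and}\quad x>0\qquad\text{for all }r>1. \tag{3.8}$$

To see this, consider the first radius at which (3.8) fails. If $j<0$ there, then $x$ crosses zero and we have an overshoot. If $j=0$, then $j'\ge0$, so $0\le x\le x_*$. The values $0$ and $x_*$ are excluded by uniqueness, because they give solutions with constant $x$. So $j'>0$, and we have an undershoot.

To show that both behaviours occur, set $\epsilon=\mu=\gamma=0$. Then $\sigma=1$, $h=1-1/r$, $L=1+\dot\psi^2$ and $U=2\psi^2/r^2$.

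For $x_h=x_*+\eta$ with $\eta$ small, write $x=x_*+\eta u+o(\eta)$. Then

$$(hu')'=2\psi(x_*)\ddot\psi(x_*)\,u/r^2 .$$

The coefficient is less than $-\frac14$, and $h<1$. By Sturm comparison with Euler's equation, $u$ oscillates, so $u'$ is positive somewhere. Hence some $x_-$ slightly above $x_*$ undershoots.

For $x_h=\pi-\eta$, write $x=\pi-\eta u+o(\eta)$. Then

$$(1+\dot\psi(\pi)^2)(hu')'=2\dot\psi(\pi)^2u/r^2,\qquad u(1)=1,$$

so $hu'$ is positive and increasing for $r>1$. We also have the exact relation

$$Z'=(2r-3)\,j^2/h^2,\qquad Z=r^2j^2/h-2\psi^2 .$$

The coefficient of $\eta^2$ in $Z$ therefore grows without bound as $r\to\infty$. We can choose $r_1>\frac32$, and then $\eta$ small, so that $Z(r_1)>0$ and $x>x_*$ on $[1,r_1]$. Beyond $r_1$ we have $r^2j^2\ge hZ(r_1)$. So $j$ never vanishes, and $x'\le-\text{const}/r$ until $x$ is negative. Hence some $x_+$ slightly below $\pi$ overshoots.

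Finally, $j$ is negative and decreasing while $x>x_*$, so every solution passes below $x_*$. By compactness there is an $R\ge2$ such that all solutions with $x_h\in[x_-,x_+]$ do so before $r=R$.

These three conclusions are open conditions on a bounded range of $r$. They therefore persist for all small $\epsilon,\mu,\gamma$, and for all profiles in a $C^3$ neighbourhood of $\psi$.

We next find the behaviour at infinity of a solution obeying (3.8), with $\mu>0$ and $x_h\in[x_-,x_+]$. For $r\ge R$ it has $0<x<x_*$ and $h\ge\frac14$, and (3.7) gives

$$(r|j|)'=-\frac{r\sigma U_x}{2\sqrt L}+\frac{L_0}{L}\,|j| . \tag{3.9}$$

The first term is negative and $L_0/L=O(r^{-2})$, so $r|j|$ is bounded. Hence $x'=O(r^{-2})$ and $\sigma'/\sigma=O(r^{-3})$. If $x$ had a positive limit, the first term of (3.9) would stay below a negative constant, which is impossible as $r|j|>0$. So $x\to0$, and integrating $x'$ gives $x=O(1/r)$.

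It follows that $fLx'^2+U=O(r^{-2})$. After a constant rescaling of $t$, we have $\sigma=1+O(r^{-2})$ and

$$f=1-\frac{1+\gamma E}{r}+O(r^{-2}),\qquad E=\int_1^\infty(fLx'^2+U)\,dr . \tag{3.10}$$

The metric is asymptotically flat, with ADM mass $r_h(1+\gamma E)/2G$. The estimates are uniform in $x_h$, $\epsilon$, $\gamma$ and the profile, provided that $\mu$ stays away from zero.

We can now prescribe the mass $M$. Let $2GMm$ be small, and consider the rectangle

$$GM\le r_h\le2GM,\qquad x_-\le x_h\le x_+ .$$

Let $\mathcal S$ be the closed subset on which (3.8) holds. By dominated convergence $E$ is continuous on $\mathcal S$, and $0\le\gamma E\le1$ there for small $\epsilon$. Extend $\gamma E$ to a continuous function on the rectangle with values in $[0,1]$, and put $\Phi_1=r_h(1+\gamma E)-2GM$. Let $\Phi_2$ be the distance to the points that do not overshoot, minus the distance to the points that do not undershoot. The zero set of $\Phi_2$ is $\mathcal S$.

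We have $\Phi_1\le0$ on the side $r_h=GM$ and $\Phi_1\ge0$ on the opposite side. We have $\Phi_2<0$ on the side $x_h=x_-$ and $\Phi_2>0$ on the opposite side. The Poincaré–Miranda theorem [15] states that two continuous functions with these signs have a common zero. That zero is a solution of mass $M$.

This solution has $0<x<\pi$ and $x'<0$ for all $r\ge r_h$. By (3.6), $s$ and $\kappa$ never vanish. So $K$ is invertible, and (III) supplies $B$.

It remains to make $B$ smooth on the future horizon, where $t$ diverges. The forms $b$ and $\beta$ are smooth in $(r,\theta,\phi)$ across $r_h$, by (2.10) and the invertibility of $K$. Since $x_h\ne x_*$, we have $y\neq0$ in a collar around the horizon. Let $v=t+\varphi(r)$, where $\varphi'=1/h$ near $r_h$ and $\varphi=0$ outside the collar. We replace (3.4) by

$$B=dv\wedge b+v\beta+dr\wedge(n_1\chi+n_2\tilde\chi). \tag{3.11}$$

By (2.10), the equations (2.2) still hold provided that

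$$-2wn_1=mh\varphi'r^2\kappa,\qquad2m(sn_1-yn_2)=h\varphi'(2w^2a-m^2r^2\kappa).$$

These determine smooth functions $n_1,n_2$ supported in the collar. The metric, $A$ and $B$ are then smooth in the ingoing coordinates $(v,r,\theta,\phi)$.

Lastly, we show that the profile can be read from the geometry. Suppose that two profiles agree near $x=0$ and give isometric solutions for the same $\epsilon$. By (2.12), the functions $X(r)$, $V(r)$ and $p_\perp(r)$ are the same for both. Since $U$ increases with $x$ near $0$, the functions $x(r)$ and $\tau(r)$ agree at large $r$.

Now $V$ and $p_\perp$ determine $y^2$ and $\kappa^2$ as functions of $(r,\tau)$, and (2.9) and (2.11) give

$$w^2(1+s^2/y^2)\,\tau'^2=X-\tfrac12m^2r^2\kappa^2 .$$

Where $x<x_*$ we have $y>0$ and $\tau'<0$, so this is a regular first-order equation for $\tau$. By uniqueness, $\tau$, $y$, $a$ and hence $x$ agree throughout that region. The profiles therefore agree on $[0,x_*]$. This completes the proof of our main result.

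**(IV)** *Let the gauge group be SU(N), $N\ge2$, and let $G,m>0$. For each profile there are a $C^3$ neighbourhood $\mathcal N$ and a number $\mu_0>0$ with the following property. Fix $M$ with $0<2GMm<\mu_0$, and then any sufficiently small $\epsilon>0$. For every profile in $\mathcal N$ there is a regular, static, spherically symmetric black hole of ADM mass $M$, of the form (2.8), (3.6), (3.11), such that:*

1. *$F=O(r^{-3})$ and $H=O(r^{-2})$, and neither vanishes anywhere outside the horizon;*
2. *the metric, $A$ and $B$ are smooth across the future horizon;*
3. *profiles that agree near $0$ but differ on $[0,x_*]$ give non-isometric metrics.*

The examples given after (3.5) thus yield an infinite-dimensional family of distinct geometries. They share the same mass, and have no angular momentum or Yang–Mills flux at infinity. For $N\ge3$ they can carry topological charge as well. If $q$ is a constant element of $su(N)$ commuting with the embedded $su(2)$, then $B\to B+q\varpi$ preserves (2.2) and (2.3).

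## 4. Conclusions

The topologically charged vacua of [5] are the only regular static black holes under the hypotheses of (I) or (II). In general they are not, and the mass and the charges leave a whole function undetermined. The hair obeys the dominant energy condition, since (2.3) is a sum of Maxwell and massless scalar energy-momentum tensors. The solutions also solve the version of the theory with an auxiliary 1-form $C$ and $H=DB-[F\wedge C]$ (see [7]), because at $C=0$ the extra field equation is (2.4).

The origin of the free function can be seen from (2.4). Suppose that the SU(2) field $K$ has rank three in space-time, and let $z$ span its kernel. Then $[i_zF\wedge K]=0$, so $i_zF=0$ by the algebra used for (III), and $i_zDK=0$ as well. Up to gauge, $A$ and $K$ are therefore locally pulled back from the three-dimensional space of flow lines of $z$. They behave like the frozen internal structure of a relativistic elastic medium [16], whose motion is likewise governed by energy-momentum conservation. Here that structure is chosen by the initial data and not by the Lagrangian.

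One such medium is the Skyrme model. For an SU(2)-valued field $g$ and a constant $\nu\ne0,\frac12,1$, the forms

$$A=\nu\,g^{-1}dg,\qquad K=\frac{m\nu(1-\nu)}{2\nu-1}\,g^{-1}dg$$

satisfy $DK=-mF$, and (2.3) becomes the Skyrme energy-momentum tensor. By (III), every static Einstein–Skyrme solution with the corresponding couplings solves the present theory wherever its baryon density is non-zero. This form of $A$ was used in [17] in the opposite direction, to turn special solutions of massive Yang–Mills theory into Skyrme fields.

The black holes of (IV) have a static metric, gauge field and field strengths, but their potential $B$ is linear in time, like the scalar field of [18]. By (II), a time-independent potential is impossible for spherical SU(2) hair. As in [5], we have imposed fall-off only on the field strengths. We do not claim that $B$ decays at infinity or extends to the past horizon.

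We have not studied the stability of these solutions. It also remains open whether regular, strictly static hair exists for larger groups or without spherical symmetry. By (I), any such solution needs non-commuting components of $K$, and an electric part of $B$ at least of order $m$ somewhere outside the horizon.
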